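\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\exc}{\mathbf e}
\newcommand{\mea}{\mathbf m}
\newcommand{\su}{\mathsf u}
\newcommand{\eps}{\varepsilon}

\title{The scaling limits of the strip wetting model:\\ stable walks, the critical window and all microscopic widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

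\begin{document}
\maketitle

\begin{abstract}
A random walk of length $N$ is kept non-negative and receives a reward $\beta$ at each visit to $[0,a]$. Sohier found the scaling limits of this model for finite variance, fixed $a$ and fixed non-critical $\beta$. We determine them for walks attracted to a stable law of any index $\alpha\in(0,2]$, for widths $a_N$ negligible with respect to the scale of the walk, and for rewards $\beta_N$ which may approach the critical point at any speed. The limits form a one-parameter family which does not depend on the width. For $\alpha\le1$ the constrained model has a second transition, at which the zero path and the stable excursion coexist with explicit weights. The proof reduces the model, uniformly in the width, to an ordinary renewal process.
\end{abstract}

\section{Introduction and main results}

\subsection{Definition of the models}

Let $S_n=X_1+\dots+X_n$ be a random walk whose increments have a density $h$. We write $\bP$ for its law, and $\bP_x$ when it is started at $x$. Two assumptions are in force throughout.
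\begin{itemize}
\item The density $h$ is bounded, and it is bounded away from zero near the origin.
\item For an increasing sequence $(b_n)$ one has $S_n/b_n\Rightarrow Y_1$, where $Y$ is a strictly stable process of index $\alpha\in(0,2]$ and $\rho:=\bP(Y_1>0)\in(0,1)$.
\end{itemize}
Then $b_n$ is regularly varying of index $1/\alpha$, and $Y_1$ has a continuous positive density $g$.

Let $a>0$, $I=[0,a]$ and $\cC_N=\{S_1\ge0,\dots,S_N\ge0\}$. The \emph{free} and the \emph{constrained} strip wetting models are
\[
\frac{d\bP^f_{N,a,\beta}}{d\bP}=\frac{\ind_{\cC_N}}{Z^f_{N,a,\beta}}\exp\Big(\beta\sum_{k=1}^N\ind_{S_k\in I}\Big),
\qquad \bP^c_{N,a,\beta}=\bP^f_{N,a,\beta}(\,\cdot\mid S_N\in I).
\]
We denote by $Q^f_{N,a,\beta}$ and $Q^c_{N,a,\beta}$ the corresponding laws of $S^N=(S_{\lfloor Nt\rfloor}/b_N)_{t\in[0,1]}$ on $D([0,1])$, endowed with the $J_1$ topology.

\subsection{The free energy}

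Put $F^a(\beta)=\limsup_NN^{-1}\log Z^f_{N,a,\beta}$. By Proposition \ref{free} below, there is a critical point $\beta_c^a>0$ such that $F^a$ vanishes on $(-\infty,\beta_c^a]$ and is an increasing bijection from $[\beta_c^a,\infty)$ onto $[0,\infty)$. We define the width $\Delta_N^a$ of the \emph{critical window} by
\[
F^a(\beta_c^a+\Delta_N^a)=1/N .
\]
Given sequences $(a_N)$ and $(\beta_N)$, the position in the window is
\[
\theta_N=\frac{\beta_N-\beta_c^{a_N}}{\Delta_N^{a_N}} .
\]

\subsection{Scaling limits of the model}

Let $\mea$ be the meander of $Y$ and let $\exc$ be its normalized excursion, that is, its bridge from $0$ to $0$ conditioned to stay positive. From a closed set $\cZ\subset[0,1]$ containing $0$ we build a path as follows. The path vanishes on $\cZ$. On each gap $(s,t)$ of $\cZ$ it is an independent copy of $(t-s)^{1/\alpha}\exc_{(\cdot-s)/(t-s)}$. On $(\max\cZ,1]$ it is an independent meander, rescaled in the same way.

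Let $\gamma=\min(1,1/\alpha)$, and let $\cT$ be the subordinator with $\bE e^{-\lambda\cT_r}=e^{-r\lambda^\gamma}$. We call $Q^f_\theta$ and $Q^c_\theta$ the laws of the paths built from the following sets $\cZ^f_\theta$ and $\cZ^c_\theta$.
\begin{itemize}
\item[$\star$] For $\theta\in\mathbb R$, sample $(r,\cT)$ from the law proportional to $e^{\theta r}(1-\cT_r)^{\rho-1}\ind_{\cT_r<1}\,dr\,\bP(d\cT)$. Then $\cZ^f_\theta$ is the closure of $\cT([0,r])$.
\item[$\star$] For $\theta\in\mathbb R$ and $\alpha>1$, sample $r$ with density proportional to $e^{\theta r}f_r(1)$, where $f_r$ is the density of $\cT_r$. Then $\cZ^c_\theta$ is the closed range of the bridge of $\cT$ from $0$ to $1$ of duration $r$. For $\theta\in\mathbb R$ and $\alpha\le1$, $\cZ^c_\theta=[0,1]$.
\item[$\star$] Finally $\cZ^f_{-\infty}=\{0\}$, $\cZ^c_{-\infty}=\{0,1\}$ and $\cZ^f_{+\infty}=\cZ^c_{+\infty}=[0,1]$. These sets give $\mea$, $\exc$ and the zero path.
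\end{itemize}

We impose three conditions on the parameters. They are automatic when $a$ and $\beta$ are fixed.
\begin{itemize}
\item[(C1)] $a_N>0$ and $a_N=o(b_N)$.
\item[(C2)] $\beta_N\ge-C\min(1,\beta_c^{a_N})$ for some constant $C$. Every non-negative sequence qualifies.
\item[(C3)] If $\alpha<2$ and $\inf_Na_N=0$, then $h(x)\to0$ as $|x|\to\infty$.
\end{itemize}

\begin{theorem}\label{main}
Assume (C1)--(C3), and suppose that $\theta_N\to\theta\in[-\infty,+\infty]$.
\begin{enumerate}
\item $Q^f_{N,a_N,\beta_N}$ converges weakly to $Q^f_\theta$.
\item If $\alpha>1$ or $\theta>-\infty$, then $Q^c_{N,a_N,\beta_N}$ converges weakly to $Q^c_\theta$.
\item Let $\alpha\le1$ and $\theta=-\infty$. The sequence $\kappa_N$ defined in \eqref{kappa}, which does not depend on $\beta_N$, tends to $0$. If $\omega_N:=\kappa_Ne^{-\theta_N}/\theta_N^2\to\omega\in[0,\infty]$, then
\[
Q^c_{N,a_N,\beta_N}\Longrightarrow\frac1{1+\omega}\,Q^c_{+\infty}+\frac{\omega}{1+\omega}\,Q^c_{-\infty}.
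\]
\end{enumerate}
\end{theorem}

Since $\theta_N$ and $\omega_N$ always converge along subsequences, both families are tight, and the theorem identifies all their limit points. The proof also gives the size of the window. With $M_N=\min\{n\ge1:b_n\ge a_N\}$,
\begin{equation}\label{window}
\Delta_N^{a_N}\asymp\frac{b_{M_N}}{NM_N}\sum_{n=M_N}^N\frac1{b_n}.
\end{equation}
This is of order $1/((1+a_N)\sqrt N)$ when the variance is finite, and of order $1/N$ when $\alpha<1$. For $\alpha<1$ and fixed $a$, the coexistence in part 3 takes place at a distance of order $\log N/N$ below $\beta_c^a$.

\begin{corollary}\label{cor}
Fix $a>0$ and $\beta\in\mathbb R$.
\begin{enumerate}
\item If $\beta<\beta_c^a$, the free model converges to $\mea$ and the constrained model to $\exc$.
\item If $\beta=\beta_c^a$, they converge to $Q^f_0$ and $Q^c_0$. Under $Q_0^f$, the final meander starts at a time with law $\mathrm{Beta}(\gamma,\rho)$.
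\item If $\beta>\beta_c^a$, both converge to the zero path.
\end{enumerate}
\end{corollary}

When $Y$ is a Brownian motion, excursion theory identifies $Q^f_0$ and $Q^c_0$ as reflected Brownian motion and the reflected Brownian bridge. A real parameter $\theta$ tilts these laws exponentially in their local time at zero. The limits are then continuous, so the linearly interpolated paths converge in $C([0,1])$.

The strip model was proposed by Giacomin \cite[Chapter 2]{Gia07}. For finite variance and continuous $h$, parts 1 and 3 of Corollary \ref{cor} are the main theorem of Sohier \cite{Soh15}, who left the critical case and the stable case as conjectures. The critical constrained limit turns out to be the reflected bridge, not the excursion suggested there. Deuschel and Orenshtein \cite{DO20} obtained the reflected limits at criticality for symmetric, uniformly log-concave $h$ and $a_N=o(N^{-1/2})$, and they left wider strips open. The critical contact set is studied in \cite{Soh13}; see the introduction of \cite{DO20} for a reservation about that result, which we do not use.

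For the standard wetting model, formally $a=0$, the Brownian limits are due to \cite{IY01,DGZ05,CGZ06}, with tightness completed in \cite{Car18}. The exponential tilt by local time in the critical window of pinning models was found in \cite{Soh09}. The free energy and the partition function of the standard model with stable increments are described in \cite{BM23}. The competition between an exponential term and a big jump, which is behind part 3, is known in queueing theory \cite{OBG11}.

\begin{remark}
Condition (C1) says that the strip disappears in the scaling limit. The other two conditions cannot simply be removed.

For (C2), let $h$ be symmetric, with finite variance and support $[-1,1]\cup\bigcup_k\pm[x_k,x_k+1]$, where $x_{k+1}/x_k\to\infty$. Take $N=\lfloor x_kx_{k+1}\rfloor$ and $a=x_k+1$. As $\beta\to-\infty$ the free path avoids $I$, which forces $S_1\ge x_{k+1}\gg\sqrt N$.

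For (C3), let $\alpha<2$ and let $h$ be symmetric and continuous with $\int_x^\infty h^2\ge c\int_x^\infty h$, for instance a sum of thin triangles of equal height. As $a\to0$ with $ae^\beta$ equal to a large constant, the model tends to the localized standard wetting model. That model has of order $N$ excursions of length two, and each exceeds $b_N$ independently with probability at least $c/N$. So tightness fails if $a_N\to0$ fast enough.
\end{remark}

\subsection{Organization of the paper}

We do not cut the path at every visit to the strip. We cut it at a random subset of the visits, using the classical expansion $e^{\beta\ind_I}=1+(e^\beta-1)\ind_I$. The pieces then feel only the wall, and their kernels are asymptotically of rank one, uniformly in $a$.
\begin{itemize}
\item[-] Section \ref{prelim} recalls the results of fluctuation theory that we need, and bounds the height of a short positive bridge.
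\item[-] Section \ref{reduction} applies the splitting method of \cite{AN78,Num78} to obtain a renewal process, and expresses $\theta_N$ in terms of it.
\item[-] Section \ref{loc} treats $\theta=+\infty$, and Section \ref{deloc} treats $\theta<+\infty$.
\item[-] Appendix \ref{app} proves the renewal theorem for triangular arrays used in Sections \ref{reduction}--\ref{deloc}.
\end{itemize}

\section{Preliminary facts}\label{prelim}

\subsection{Notation}

Positive constants $c,C,p$ may change from line to line. They may depend on the walk, on the sequences $(a_N),(\beta_N)$ and on a fixed threshold $\eps$, but not on $N$. Estimates involving $a_N$ or $\beta_N$ are meant for large $N$. We use Potter's bounds and Karamata's theorem \cite{BGT87} without comment.

For a non-negative sequence $H$ we put $|H|=\sum_nH(n)$ and $H[0,x]=\sum_{0\le n\le x}H(n)$. The symbol $*$ denotes convolution in time, combined with composition in the case of kernels. For a kernel $A$ on $I$ we put $\|A\|=\sup_xA(x,I)$.

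\subsection{Random walk fluctuation theory}

Let $U$ and $V$ be the renewal functions of the ascending and descending ladder heights, with $U(0)=V(0)=1$. Put $q_n(x)=\bP_x(\cC_n)$ and $q_n=q_n(0)$, and let $\hat q_n$ be the analogue of $q_n$ for $-S$. Let $p_n(x,\cdot)$ be the density of $\bP_x(\cC_n,S_n\in\cdot)$, defined by the usual multiple integral. We write $p_n(x,y;E)$ when this integral is restricted to a set of paths $E$.

The following facts are known. For (i) see \cite[Section 3]{CC13} and \cite[Section 3]{Don12}. The statements about $q_n(x)$ and $\mea$ are in \cite[Sections 2 and 3]{Don12}. Those about $p_n$ and $\exc$ are \cite[Theorems 5.1 and 2.4]{CC13}.

\begin{lemma}\label{known}
\begin{enumerate}
\item[(i)] The sequences $q_n$ and $\hat q_n$ are regularly varying of indices $\rho-1$ and $-\rho$, and $U,V$ are regularly varying. Moreover $\bE_x[V(S_n);\cC_n]=V(x)$ and
\[
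nq_n\hat q_n\asymp V(b_n)q_n\asymp U(b_n)\hat q_n\asymp1 .
\]
\item[(ii)] Uniformly in $0\le x,y=o(b_n)$,
\[
q_n(x)\sim V(x)q_n,\qquad p_n(x,y)\sim\frac{g(0)}{nb_n}V(x)U(y).
\]
\item[(iii)] If $0\le x_n,y_n=o(b_n)$, then $S^n$ converges in law to $\mea$ under $\bP_{x_n}(\cdot\mid\cC_n)$, and to $\exc$ under $\bP_{x_n}(\cdot\mid\cC_n,S_n=y_n)$. Both limits are a.s.\ continuous at times $0$ and $1$.
\end{enumerate}
\end{lemma}

We also use Gnedenko's local limit theorem. It shows that the density of $S_n$ is at most $C/b_n$, and that for large $n$ it is at least $c/b_n$ on $[-b_n,b_n]$.

Fix $\eps>0$. An \emph{$\eps$-move} is a time interval $[i,j]$ such that $|S_j-S_i|\ge\eps b_N$. Let $\cM_n^l$ be the event that $[0,n]$ contains $l$ such moves with disjoint interiors.

\begin{lemma}\label{moves}
For all $n,N\ge1$, $x,y\ge0$ and $l\in\{0,1,2\}$,
\begin{gather}
\bP_x(\cM^l_n)\le C(n/N)^l,\qquad \bP_x(\cM_n^l\cap\cC_n)\le CV(x)q_n(n/N)^l,\label{mv1}\\
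p_n(x,y;\cM_n^l)\le C\,\frac{V(x)U(y)}{nb_n}\,(n/N)^l\qquad\text{if }n>l.\label{mv2}
\end{gather}
\end{lemma}

\begin{proof}
The bound $q_n(x)\le CV(x)q_n$ follows from Lemma \ref{known}(ii) if $x/b_n$ is small and $n$ is large. Otherwise it holds because $V(x)q_n\ge c$.

Since $S_N/b_N$ converges, the classical criteria for triangular arrays show that
\[
\bP(|X_1|>b_N)+b_N^{-1}\big|\bE[X_1;|X_1|\le b_N]\big|+b_N^{-2}\,\bE[X_1^2;|X_1|\le b_N]\le C/N .
\]
Let $f\ge0$ be smooth, with $f(0)=0$ and $f=1$ outside $(-\eps/2,\eps/2)$. Taylor's formula gives $\sup_x|\bE f(x+X_1/b_N)-f(x)|\le C/N$. Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $|S-S_{\sigma_i}|\ge\eps b_N/2$. By optional stopping, $\bP_x(\sigma_1\le T)\le C\bE_x[T]/N$ for every bounded stopping time $T$. Take first $T=n$. Then take the minimum of $n$ and the first negative time, whose mean is $\sum_{j<n}q_j(x)\le CV(x)nq_n$. Since $\cM_n^l\subset\{\sigma_l\le n\}$, the strong Markov property yields \eqref{mv1}.

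For \eqref{mv2} with $n\ge5$, cut $[0,n]$ into five nearly equal pieces. Each move contains an $\eps/5$-move lying in a single piece, and one of the three middle pieces contains none of the $l$ smaller moves so chosen. Bound the transition density over that piece by $C/b_n$. Integrate the earlier pieces forwards from $x$ and the later ones backwards from $y$, keeping the positivity constraint only in the first and last pieces. By \eqref{mv1} for $S$ and for $-S$, the result is at most $CV(x)q_nU(y)\hat q_nb_n^{-1}(n/N)^l$. For $l<n\le4$, use single steps as pieces and drop the positivity constraint.
\end{proof}

\section{From the strip to a renewal process}\label{reduction}

\subsection{Marks and the free energy}

Let $\beta>0$ and $z=e^\beta-1$. Expanding $\prod_k(1+z\ind_I(S_k))$ gives, with $x_0=0$,
\begin{equation}\label{marks}
Z^f_{N,a,\beta}=\sum_{k\ge0}\ \sum_{0=t_0<\dots<t_k\le N}\int_{I^k}\Big(\prod_{i=1}^kz\,p_{t_i-t_{i-1}}(x_{i-1},x_i)\Big)q_{N-t_k}(x_k)\,dx_1\cdots dx_k .
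\end{equation}
For the constrained model we drop the constant reward at time $N$, require $t_k<N$, and replace $q_{N-t_k}(x_k)$ by $\int_Ip_{N-t_k}(x_k,y)\,dy$.

The expansion defines a joint law for the path and the \emph{marks} $t_i$. The marks cut $[0,N]$ into \emph{blocks}, the last one being $[t_k,N]$. Given the marks and their heights, the pieces of the path over the blocks are independent. They are bridges conditioned to stay non-negative, with endpoints in $I$. The one exception is the last block of the free model, whose endpoint is free.

For $\lambda\ge0$ let $G_\lambda(x,y)=\sum_{n\ge1}e^{-\lambda n}p_n(x,y)$ on $I^2$. By Lemmas \ref{known} and \ref{moves}, this kernel lies between two positive constants, depending on $a$ and $\lambda$. By Jentzsch's theorem \cite{Bir57}, its spectral radius $r(\lambda)$ is a simple eigenvalue, with right and left eigenfunctions bounded away from $0$ and $\infty$. We call these eigenfunctions $v$ and $\hat v$ when $\lambda=0$.

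\begin{proposition}\label{free}
Let $z_c=1/r(0)$ and $\beta_c^a=\log(1+z_c)$. Then $F^a(\beta)=0$ for $\beta\le\beta_c^a$. For $\beta>\beta_c^a$, $F^a(\beta)$ is the unique solution of $z\,r(F)=1$.
\end{proposition}

\begin{proof}
The function $r$ is continuous, because $G_{\lambda'}/G_\lambda\to1$ uniformly as $\lambda'\to\lambda$. It decreases strictly to $0$, because $G_{\lambda'}\le e^{\lambda-\lambda'}G_\lambda$ for $\lambda'>\lambda$. For $\lambda,\beta>0$, \eqref{marks} shows that $\sum_Ne^{-\lambda N}Z^f_{N,a,\beta}$ is finite exactly when $z\,r(\lambda)<1$. For $\beta\le0$ we have $Z^f_{N,a,\beta}\le1$. Finally $F^a\ge0$, since the paths which rise above $a$ in a bounded number of steps and stay there have weight at least $cq_N$.
\end{proof}

The sequence appearing in Theorem \ref{main} is, with $a=a_N$,
\begin{equation}\label{kappa}
\kappa_N=\frac{g(0)\,z_c^2}{(1+z_c)\,b_N\Delta_N^a}\cdot\frac{\int_IUv\ \int_IV\hat v}{\int_Iv\hat v}.
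\end{equation}

\subsection{The time scale of the strip}

From now on $a=a_N$ and $\beta=\beta_N$. It is enough to prove that every subsequence has a further subsequence along which our claims hold. We may therefore assume that we are in one of two cases.
\begin{itemize}
\item In the \emph{thin} case $a_N\to0$, and we set $M=1$.
\item In the \emph{thick} case $\inf_Na_N>0$, and $M$ is the least $n\ge n_0$ with $\eps_0b_n\ge a$. Here $n_0\ge3$ and $\eps_0>0$ are chosen so that both equivalences of Lemma \ref{known}(ii) hold within a factor $2$ for $n\ge n_0$ and $x,y\le\eps_0b_n$. Thus $b_M\asymp a$.
\end{itemize}
In both cases $M=o(N)$. Put
\[
W=\int_IUV,\qquad\nu(dy)=\frac{U(y)V(y)}W\,dy,\qquad d_n=\frac{g(0)\,b_M}{nb_n},\qquad\zeta=\frac{zW}{b_M},\qquad\zeta_c=\frac{z_cW}{b_M},
\]
and define on $I$
\[
B_n(x,dy)=\frac{b_M\,p_n(x,y)}{V(x)U(y)}\,\nu(dy),\qquad
\ell^f_n(x)=\frac{q_n(x)}{V(x)},\qquad
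\ell^c_n(x)=\frac{b_M\int_Ip_n(x,y)\,dy}{V(x)\int_IU},
\]
with $\ell^c_0=0$. We write $\ell$ for either $\ell^f$ or $\ell^c$. Since $zp_n(x,y)\,dy=\zeta B_n(x,dy)V(x)/V(y)$, the factors $V$ telescope in \eqref{marks}. Up to a constant, the last block therefore has weight $\ell$ and every other block has weight $\zeta B$. The total weight is $Z=\sum_k\zeta^k(B^{*k}*\ell)_N(0)$.

Uniformly on $I$,
\begin{equation}\label{K1}
\frac{B_n(x,dy)}{d_n\,\nu(dy)},\quad\frac{\ell_n^c(x)}{d_n},\quad\frac{\ell^f_n(x)}{q_n}\qquad
\begin{cases}\text{are at most }C&\text{for }n\ge1,\\ \text{are at least }c&\text{for }n\ge M,\\ \text{tend to }1&\text{as }n/M\to\infty.\end{cases}
\end{equation}
This follows from Lemmas \ref{known} and \ref{moves}. In the thin case, the lower bound for $n<n_0$ comes from the positivity of $h$ near $0$. We also have
\begin{equation}\label{K2}
\|B_n\|\le C/M,\qquad\sum_n\|B_n\|\le C,\qquad\sum_n\sup_I\ell^c_n\le C .
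\end{equation}
Indeed $\sum_{j\ge n}d_j\asymp nd_n\asymp b_M/b_n$, which settles the thin case and the terms $n\ge M$. In the thick case Lemma \ref{known}(i) gives $W\asymp Mb_M$ and $\int_IU\asymp Mb_Mq_M$. Hence $\|B_n\|\le b_M/W\le C/M$ by the invariance of $V$, and $\ell_n^c\le Cq_n/(Mq_M)$.

\subsection{Regeneration}

By \eqref{K1} there is $c_0>0$ such that
\[
R_n:=B_n-s_n\nu\ge0,\qquad\text{where}\quad s_n=\frac{c_0}{2M}\ind_{M\le n<3M}.
\]
Put $B=\sum_nB_n$ and $R=\sum_nR_n=B-c_0\nu$.

\begin{lemma}\label{gap}
We have $\zeta_c\asymp1$ and $\|(\zeta_cB)^l\|\le C$. There is $c_1>0$ such that $\|(\zeta R)^l\|\le C(1-c_1)^l$ for all $l$ and all $\zeta\le(1+c_1)\zeta_c$.
\end{lemma}

\begin{proof}
The function $\phi=v/V$ satisfies $\zeta_cB\phi=\phi$. Normalize it by $\nu\phi=1$. Since $c_0\le B1\le C$, we get $\zeta_c\asymp1$, and also $\phi\ge\zeta_cc_0$. Using \eqref{K2} for $n\le\eta M$ and \eqref{K1} for $n>\eta M$ gives $\sup\phi\le C\eta\sup\phi+C_\eta$. Taking $\eta$ small shows that $\phi\asymp1$. Finally $\zeta_cR\phi=\phi-\zeta_cc_0\le(1-2c_1)\phi$ for some $c_1>0$.
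\end{proof}

In particular $z_c\asymp1/M$ in the thick case and $z_c\asymp1/a$ in the thin case. In both cases
\begin{equation}\label{betac}
\min(1,\beta_c^a)\asymp z_c/(1+z_c)\asymp1/M .
\end{equation}

Let $A_n$ be either $\zeta R_n$ with $\zeta\le(1+c_1)\zeta_c$, or $\zeta B_n$ with $\limsup\zeta/\zeta_c<1$. Put $\cR_n=\sum_{l\ge0}A^{*l}_n$ and $\cR=\sum_n\cR_n$. A \emph{string} is a sequence of blocks with weights $A$, followed by one terminal block with weight $f\in\{s,\ell^c,\ell^f\}$. The strings of length $n$ have total weight $(\cR*f)_n$, which is a function of the starting point.

\begin{lemma}\label{string}
Fix $\eta\in(0,1/2)$. The following hold uniformly on $I$, the limits being taken as $n/M\to\infty$.
\begin{enumerate}
\item[(a)] If $f=s$ or $f=\ell^c$, then $(\cR*f)_n\le Cd_n$ for all $n\ge1$, and the strings with no block longer than $(1-\eta)n$ contribute $o(d_n)$. Moreover $(\cR*s)_n=d_n\big(\zeta c_0\,\nu\cR1\cdot\cR1+o(1)\big)$.
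\item[(b)] We have $(\cR*\ell^f)_n\le Cq_n$ for all $n\ge0$, and the strings whose terminal block has length at most $(1-\eta)n$ contribute $o(q_n)$. Moreover $(\cR*\ell^f)_n\sim q_n\cR1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{gap}, $\|(\sum_nA_n)^l\|\le C\varrho^l$ for some $\varrho<1$.

(a) Consider the strings with $l$ blocks, and fix the position of a longest block. Its length is at least $n/l$. So its weight is at most $Cl^pd_n\nu$, or $Cl^pd_n$ if it is terminal. Summing freely over the other lengths gives $Cl^pd_n\varrho^l$.

If the longest block has length at most $(1-\eta)n$, another block has length at least $\eta n/l$. This brings an extra factor $C\sum_{j\ge\eta n/l}d_j\le C_\eta l^pnd_n$, and $nd_n\to0$. Summing over positions and over $l$ proves the first two claims.

In the remaining strings with $f=s$, the long block is not terminal and has weight $(1+O(\eta)+o(1))\zeta d_n\nu$. What precedes and follows it has total weight $\cR1\cdot c_0\nu\cR1-o(1)$, by the same tail bound. Now let $\eta\to0$.

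(b) For $j\ge1$, the argument of (a) gives $\|\cR_j\|\le Cd_j$. Applying \eqref{K2} to the final block gives $\|\cR_j\|\le C/M$. Hence
\[
\sum_{\eta n\le j\le n}\cR_j\ell^f_{n-j}\le C_\eta\,n\min(d_n,1/M)\,q_n .
\]
The factor $n\min(d_n,1/M)$ is bounded, and it tends to $0$ as $n/M\to\infty$. For $j<\eta n$ apply \eqref{K1} to $\ell^f_{n-j}$, and let $\eta\to0$.
\end{proof}

We now expand $B=R+s\nu$ in every block but the last. The right end of a block of type $s\nu$ is called a \emph{regeneration time}. The interval between two consecutive regeneration times is called a \emph{cycle}. With $A=\zeta R$, put
\[
K^0(n)=\zeta(\cR*s)_n(0),\qquad K(n)=\zeta\nu(\cR*s)_n,\qquad D^0(n)=(\cR*\ell)_n(0),\qquad D(n)=\nu(\cR*\ell)_n,
\]
and $u=\sum_{k\ge0}K^{*k}$. These quantities are finite for every $\zeta>0$ and increase with $\zeta$. Decomposing at the regeneration times gives
\begin{equation}\label{Zren}
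Z=(K^0*u*D)(N)+D^0(N).
\end{equation}

For $\zeta_c/2\le\zeta\le(1+c_1)\zeta_c$, let $w=|K|=\zeta c_0\,\nu\cR1$, and let $T$ have law $\pi=K/w$. Then $T\ge M$, and
\begin{equation}\label{pi}
\pi(n)\asymp d_n\quad\text{for }n\ge M,\qquad\pi(n)\sim\zeta d_n\,\nu\cR1=wd_n/c_0\quad\text{as }n/M\to\infty .
\end{equation}
For the lower bound, use cycles of one block if $n<3M$ and cycles of two blocks otherwise. The rest is Lemma \ref{string}. Let $\tau_k$ be the sum of $k$ independent copies of $T$, and put
\begin{equation}\label{param}
L=\frac1{\bE[1-e^{-T/N}]},\qquad\vartheta=L\log w,\qquad\kappa=LN\pi(N).
\end{equation}
Theorem \ref{ren} describes $u(n)=\sum_kw^k\bP(\tau_k=n)$ in terms of these three numbers.

\subsection{The critical window}

Let $\xi=\log(z/z_c)$, and let $L_0$ be the value of $L$ at $\xi=0$. Note that $L_0\to\infty$, because $T/N\to0$ in probability.

\begin{lemma}\label{coord}
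We have $\Delta_N^a\asymp1/(ML_0)$. If $\xi\to0$, then $w\to1$, $L\sim L_0$, $\kappa\sim\kappa_N$ and
\[
\vartheta=\theta_N\big(1+O(|\xi|+1/L)\big),\qquad|\xi|\asymp|\vartheta|/L .
\]
If $\xi\ge c$, then $\theta_N\ge c'L_0$. If $\xi\le-c$ or $\beta\le0$, then $\theta_N\le-c'L_0$.
\end{lemma}

\begin{proof}
At $\xi=0$ the equation $\phi=\zeta_cR\phi+\zeta_cc_0$ gives $\phi=\zeta_cc_0\cR1$, so that $w=1$. Each $K(n)$ is a power series in $e^\xi$ with non-negative coefficients, and $K(n)\asymp d_n\ind_{n\ge M}$ on a fixed neighbourhood of $\xi=0$. On a smaller neighbourhood its first two derivatives in $\xi$ are therefore $O(K(n))$. Consequently
\[
L=L_0(1+O(\xi)),\qquad\log w=\Lambda\xi(1+O(\xi)),\qquad\Lambda=\frac{\nu\cR^21}{\nu\cR1}\Big|_{\xi=0}\asymp1 .
\]
Hence $\sum_nK(n)e^{-n/N}=w(1-1/L)$ equals $1$ at some point $\xi_*=(1+O(1/L_0))/(\Lambda L_0)$.

At $\xi_*$, the kernel $\zeta\sum_ne^{-n/N}B_n$ fixes the function $\sum_ne^{-n/N}\cR_n1$, which is bounded and at least $1$. So $z\,r(1/N)=1$, which means that $\xi_*$ corresponds to $\beta_c^a+\Delta_N^a$. Moreover
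\[
\beta-\beta_c^a=\frac{z_c}{1+z_c}\,\xi\,(1+O(\xi)).
\]
Together with \eqref{betac} and the monotonicity of $\theta_N$ in $\beta$, this proves every claim except the one about $\kappa$.

At $\xi=0$, the function $\cR1$ is proportional to $v/V$. The measure $\nu\cR$ is invariant for $\zeta_cB$, so it is proportional to $\hat v(x)V(x)\,dx$. By \eqref{pi},
\[
\kappa\sim\frac{N\zeta_cd_N}{\xi_*}\cdot\frac{(\nu\cR1)^2}{\nu\cR^21}\Big|_{\xi=0}
=\frac{g(0)z_cW}{b_N\xi_*}\cdot\frac{\int_IUv\ \int_IV\hat v}{W\int_Iv\hat v}\sim\kappa_N.\qedhere
\]
\end{proof}

Combined with Theorem \ref{ren}(i), the lemma proves \eqref{window}. For $\alpha\le1$ it also shows that $\kappa_N\to0$ and $\log(1/\kappa_N)=O(\log L_0)$.

\subsection{Reduction to the long blocks}

Let $\cZ$ be one of the random sets of Section 1.3, or a mixture of them. We say that \emph{the long blocks converge to $\cZ$} if, for each $\eta\in(0,1)$, the list of blocks longer than $\eta N$, divided by $N$, converges in law to the list of components of $[0,1]\setminus\cZ$ longer than $\eta$. In the free model, the last block is required to correspond to $(\max\cZ,1]$.

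The next statement plays the role of the tightness criterion of \cite{Car18}.

\begin{proposition}\label{glue}
Let $\beta>0$, and in the thick case assume that $\beta M$ is bounded. If the long blocks converge to $\cZ$, then $S^N$ converges in law to the path built from $\cZ$.
\end{proposition}

\begin{proof}
Call a piece of path \emph{high} if it exceeds $\eps b_N$. We first show that
\begin{equation}\label{short}
\limsup_N\ \mathrm{Prob}(\text{some block of length at most $\eta N$ is high})\le C\eta .
\end{equation}
By Lemma \ref{moves} and \eqref{K1}, a non-negative bridge of length $n\ge\max(M,3)$ with endpoints in $I$ is high with probability at most $C(n/N)^2$. With a free endpoint and $n\ge M$, the bound is $Cn/N$.

In the thin case, bridges of length one are never high. A bridge of length two is high with probability at most
\[
C\,\bP(X_1>\eps b_N/2)\sup_{x<-\eps b_N/2}h(x)=o(1/N).
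\]
Here we use (C3) if $\alpha<2$, and $N\bP(|X_1|>\eps b_N/2)\to0$ if $\alpha=2$. Summing over the blocks gives \eqref{short}.

In the thick case we group the blocks. Let $t'_0=0$, and let $t'_{i+1}$ be the first mark in $[t'_i+M,N-M]$, as long as there is one. These times cut $[0,N]$ into pieces of length at least $M$. Condition on the $t'_i$ and their heights. The pieces are then independent. Further marks are unconstrained in the first $M-1$ steps of each piece and in the last $M$ steps of the path, and they are forbidden elsewhere. So each piece has a density at most $e^{2\beta M}\le C$ with respect to the law of a single block.

It follows that, with probability at least $1-C\eta$, no piece of length at most $2\eta N$ is high. There are at most $1/\eta$ longer pieces. In such a piece, a block of length at most $\eta N$ lies within the first or the last $M$ steps. As $M=o(N)$, Lemma \ref{known}(iii) shows that these steps contain an $\eps/2$-move with probability $o(1)$. This proves \eqref{short}.

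The bound for bridges also gives $\bP(t^{1/\alpha}\sup\exc>\eps)\le Ct^2$ for $t\le1$. By the Borel--Cantelli lemma, the path built from $\cZ$ is a.s.\ the uniform limit, as $\eta\to0$, of the paths obtained by keeping only the components longer than $\eta$. In particular it is c\`adl\`ag. Let $S^{N,\eta}$ be $S^N$ set to zero outside the blocks longer than $\eta N$. By conditional independence and Lemma \ref{known}(iii), $S^{N,\eta}$ converges in law to the corresponding truncated path. We conclude by \eqref{short}, letting $\eta\to0$.
\end{proof}

\section{The localized phase}\label{loc}

Here $\theta=+\infty$. Along a subsequence, either Proposition \ref{glue} applies, or we are in the thick case and $\beta M\to\infty$. Propositions \ref{nolong} and \ref{large} prove Theorem \ref{main} in these two situations.

\subsection{Absence of long blocks}

\begin{proposition}\label{nolong}
If $\theta_N\to+\infty$, the longest block has length $o(N)$ in probability, in both models.
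\end{proposition}

\begin{proof}
Put $\mathsf A(i)=\sum_k\zeta^kB^{*k}_i(0,I)$ and $\mathsf D(j)=\sum_k\zeta^k\nu(B^{*k}*\ell)_j$. For $n\ge M$, the configurations in which $[i,i+n]$ is a block other than the last have weight $\asymp\mathsf A(i)\,\zeta d_n\,\mathsf D(N-i-n)$, by \eqref{K1}. The lengths of the blocks add up to $N$, and $nd_n$ decreases. Therefore
\[
NZ\ge c\,\zeta Nd_N\,(\mathsf A*\mathsf D)[0,N-M].
\]
So a block other than the last is longer than $\eta N$ with probability at most
\[
C_\eta\,\frac{(\mathsf A*\mathsf D)[0,(1-\eta)N]}{(\mathsf A*\mathsf D)[0,N-M]}.
\]
Since $d_n$ and $q_n$ decrease, \eqref{K1} gives the same bound for the last block, with $\mathsf A$ in place of $\mathsf A*\mathsf D$. Both ratios tend to $0$ once we know that
\begin{equation}\label{growth}
\inf_{x\ge0}\frac{\mathsf A[0,x+\eta N/2]}{\mathsf A[0,x]}\longrightarrow\infty .
\end{equation}

Expand $B=R+s\nu$ in $\mathsf A$. Append to a configuration one block of type $s\nu$, and then $k$ cycles. For fixed $k$ this operation is injective, so the infimum in \eqref{growth} is at least $\zeta c_0K^{*k}[0,\eta N/4]$. This quantity increases with $\beta$. We may thus bound it from below by its value at $\beta_c^a+\theta'\Delta_N^a$, for any fixed $\theta'>0$. There $\vartheta\to\theta'$ by Lemma \ref{coord}. For $k=\lfloor\eta L/20\rfloor$, Theorem \ref{ren}(i) gives
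\[
K^{*k}[0,\eta N/4]\ge\tfrac12w^k\longrightarrow\tfrac12e^{\eta\theta'/20}.
\]
As $\theta'$ is arbitrary, \eqref{growth} follows.
\end{proof}

\subsection{Very large rewards}

\begin{proposition}\label{large}
In the thick case, if $\beta M\to\infty$, then $\max_{k\le N}S_k/b_N\to0$ in probability, in both models.
\end{proposition}

\begin{proof}
We use a Peierls argument. Divide all weights by $e^{\beta N}$, so that a time spent in $I$ has weight $1$ and a time spent above $I$ has weight $e^{-\beta}$. Let $J_\delta=[\delta a,(1-\delta)a]$, and let $p_n^I$ be the transition density of the walk killed outside $I$. We may assume that $a$ is bounded or tends to infinity.

\emph{Step 1: staying in the strip.} We claim that there is $c_2\in(0,1)$ such that, for every small $\delta$, there are $j_\delta\ge2$ and $c_\delta>0$ with
\begin{equation}\label{stay}
p_n^I(x,y)\ge\frac{c_\delta}a\,c_2^{\,n/M},\qquad p_n^I(0,y)\ge\frac{c_\delta\,q_M}a\,c_2^{\,n/M}\qquad(n\ge j_\delta M,\ x,y\in J_\delta).
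\end{equation}

We first find, for each $\delta\le1/3$, an integer $n_\delta\in[c_\delta M,M]$ such that $p_n^I(x,y)\ge c_\delta/a$ whenever $n_\delta\le n<2n_\delta$, $x,y\in J_\delta$ and $|x-y|\le c_\delta a$. If $a$ is bounded, take $n_\delta=1$. If $a\to\infty$, take $n_\delta=\lceil\eta M\rceil$. The unrestricted density is then at least $c/b_n$ for $|x-y|\le b_n$. A path which leaves $I$ moves by $\delta a$ within one of its two halves. By \eqref{mv1} with $M$ in place of $N$, such paths contribute at most $C_\delta\eta/b_n$. A small $\eta$ therefore works.

Now chain these steps. Go from $x$ to $J_{1/3}$ in a bounded number of steps, remain in $J_{1/3}$ at a cost per step which does not depend on $\delta$, and go to $y$ in a bounded number of steps. This gives the first bound in \eqref{stay}. For the second, it suffices to find $n\le M$ and $\delta_0>0$ such that $\bP(S_1,\dots,S_n\in I,\ S_n\in J_{\delta_0})\ge cq_M$. If $a$ is bounded, take $n=1$. Otherwise take $n=\lceil\eta M\rceil$ with $\eta$ small, and use the convergence to the meander.

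\emph{Step 2: bad cells.} A cell $[iM,(i+1)M]$ is \emph{good} if the path stays below $\eps b_N/2$ on it and ends in $J_\delta$. Otherwise it is \emph{bad}. From any starting point, the bad paths on a cell have weight at most $C\delta+o(1)$. Indeed, there are three possibilities.
\begin{itemize}
\item The path ends within $\delta a$ of $\{0,a\}$. This has probability at most $C\delta$.
\item The path ends above $(1+\delta)a$. Either its last $\lceil\eta M\rceil$ positions avoid $I$, or it moves by $\delta a$ within its last $\eta M$ steps. The weight is at most $e^{-\beta\eta M}+C_\delta\eta$, and $\eta$ is arbitrary.
\item The path reaches $\eps b_N/2$. Either it avoids $I$, or it contains an $\eps/4$-move. The weight is at most $e^{-\beta M}+CM/N$.
\end{itemize}
Fix $\delta$ so that, for large $N$, the weight of a bad cell is at most $\varrho:=(c_2/2)^4$.

\emph{Step 3: high points.} Suppose that $S_t>\eps b_N$. Let $iM$ be the end of the last good cell before $t$, with $i=0$ if there is none. Number the cells after $iM$ as $1,2,\dots$, and let $j$ be the first index $j\ge j_\delta$ of a good cell located after $t$.

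If $j$ exists, the cells $j_\delta,\dots,j-1$ are bad, and the first $j-1$ cells contain two $\eps/2$-moves. Given the heights at times $iM$ and $(i+j)M$, such paths have a weighted density of at most
\[
\frac Ca\min\big(\varrho^j,(jM/N)^2\big)\le\frac Ca\,\varrho^{j/4}(jM/N)^{3/2}.
\]
The factor $C/a$ comes from cell $j$. For $i=0$, the constraint $\cC_M$ and \eqref{mv1} provide an additional factor $q_M$. By \eqref{stay} and the Markov property, the pair $(i,j)$ occurs with probability at most $C2^{-j}(jM/N)^{3/2}$. The sum over $j$ and over $i\le N/M$ is $O((M/N)^{1/2})$.

If $j$ does not exist, put $j'=\lfloor N/M\rfloor-i$. The cells $j_\delta,\dots,j'$ are bad, and $[iM,N]$ contains an $\eps/2$-move. Given $S_{iM}$, this has weight at most $C\min(\varrho^{j'},(j'+1)M/N)$. By \eqref{stay}, the paths which stay in $I$ until time $N$ have weight at least $c\,c_2^{j'}$. For $i=0$ both bounds carry a factor $q_M$. The total probability is thus at most $C\sum_{j'}2^{-j'}((j'+1)M/N)^{3/4}$, which tends to $0$.
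\end{proof}

\section{The delocalized phase and the critical window}\label{deloc}

Here $\theta<+\infty$. By Lemma \ref{coord}, along a subsequence one of the following holds: $\beta\le0$; $\beta>0$ and $\lim z/z_c<1$; or $z/z_c\to1$. In the last two situations Proposition \ref{glue} applies, since $\beta M\le zM\le C$ in the thick case.

\subsection{Away from the critical point}

In the first two situations Lemma \ref{coord} gives $\theta_N\le-cL_0$. Hence $\theta=-\infty$, and $\omega=\infty$ if $\alpha\le1$. We must prove convergence to $\mea$ and to $\exc$.

Suppose that $\beta>0$ and $\lim z/z_c<1$. The whole configuration is a string with $A=\zeta B$, and $Z\ge\ell_N(0)$. By Lemma \ref{string} and \eqref{K1}, one block has length $N-o(N)$ in probability. In the free model it is the last block. Proposition \ref{glue} concludes.

For $\beta=0$ the result is Lemma \ref{known}(iii). For $\beta<0$ we work under the law with $\beta=0$. Let $\mathcal V$ be the number of visits to $I$, not counting time $N$ in the constrained model. Time $i$ is a visit with probability
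\[
\frac W{b_M}\cdot\frac{B_i\ell_{N-i}(0)}{\ell_N(0)},\qquad\text{and}\qquad\frac W{b_M}\le CM .
\]
By (C2) and \eqref{betac}, $|\beta|M\le C$. Lemma \ref{string} with $A=\zeta_cB/2$ now shows that $|\beta|\mathcal V$ has bounded mean. It also shows that, for some $n_N=o(N)$, the visits in the bulk contribute $o(1)$ to this mean. Here the bulk is $[n_N,N]$ in the free model and $[n_N,N-n_N]$ in the constrained one.

By Jensen's inequality the density $e^{\beta\mathcal V}/\bE e^{\beta\mathcal V}$ is bounded. It is within $o(1)$ in $L^1$ of a bounded function of the path outside the bulk. That part of the path has height $o(b_N)$ in probability, and conditionally on it $S^N$ still converges to $\mea$ or $\exc$; both facts follow from Lemma \ref{known}(iii). The density therefore does not affect the limit.

\subsection{Inside the window}

From now on $z/z_c\to1$. By Lemma \ref{coord} we have $w\to1$ and $\vartheta\to\theta$, so Theorem \ref{ren} applies. We use the functions $\su_\theta$ and $\Pi$ defined in Appendix \ref{app}.

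For any sequence $0\le H\le C\pi$,
\begin{equation}\label{conv}
H*u(n)=(|H|+o(1))\,u(n)\qquad\text{uniformly for }\eta N\le n\le N .
\end{equation}
To see this, fix $k$. Since $|\vartheta|M/N\le C|\log w|\to0$, Theorem \ref{ren} gives $u(n-j)\sim u(n)$ uniformly for $j\le kM$. The renewal equation $w\,\pi*u(n)=u(n)$ then gives
\[
\sum_{j>kM}\pi(j)u(n-j)\le\big(\bP(T>kM)+o(1)\big)u(n),
\]
and $\bP(T>kM)$ is uniformly small for large $k$.

By Lemma \ref{string}, \eqref{conv} applies to $K^0$. In the constrained model it also applies to $K^0*D$. Both sequences have mass $\asymp1$, and all but $o(1)$ of this mass lies in $[0,\eta N]$. In the constrained model, $D^0(N)\le C\pi(N)=o(u(N))$. So \eqref{Zren} gives, for every $\theta<+\infty$,
\begin{equation}\label{Zc}
Z\sim|K^0|\,|D|\,u(N)\qquad\text{(constrained model)}.
\end{equation}
Applying \eqref{conv} to the restriction of $K^0*D$ to $(\eta N,\infty)$ shows that the first and last regeneration times are within $o(N)$ of $0$ and $N$, in probability.

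Assume now that $\theta$ is real. In the free model $D(n)\le Cq_n$, $D(n)\sim q_n\,\nu\cR1$ as $n/M\to\infty$, and $D^0(N)\le Cq_N$. In the sum $\sum_j(K^0*u)(j)D(N-j)$, use the vague convergence of Theorem \ref{ren}(ii) for $j\le(1-\eta)N$. The other terms contribute at most $C(L/N)\sum_{n\le\eta N}q_n\le C\eta^\rho Lq_N$. Thus
\begin{equation}\label{Zf}
Z\sim|K^0|\,\nu\cR1\cdot Lq_N\,\mathcal I,\qquad\mathcal I=\int_0^1\su_\theta(s)(1-s)^{\rho-1}ds\qquad\text{(free model)}.
\end{equation}
The same computation shows that the first regeneration time is $o(N)$ in probability. It also shows that the last one, divided by $N$, has the limiting density $\su_\theta(s)(1-s)^{\rho-1}/\mathcal I$.

The probability that $[i_1,j_1],\dots,[i_k,j_k]$, listed from left to right, are cycles and that $i_{k+1}$ is the last regeneration time equals
\[
\frac1Z\,(K^0*u)(i_1)\Big(\prod_{l=1}^kK(j_l-i_l)\,u(i_{l+1}-j_l)\Big)D(N-i_{k+1}).
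\]
Restrict to cycles longer than $\eta N$, and divide all times by $N$. Regard one factor as a function of the other lengths: $D$ in the free model, and the first factor $K$ in the constrained model. After normalization this factor converges uniformly away from length $0$. The other factors converge vaguely as measures, by Theorem \ref{ren}. By \eqref{Zc} and \eqref{Zf}, the resulting measure converges weakly to the measure with density
\[
\su_\theta(s_1)\prod_{l=1}^k\Pi(t_l-s_l)\,\su_\theta(s_{l+1}-t_l)\ \times\
\begin{cases}(1-s_{k+1})^{\rho-1}/\mathcal I&\text{(free)},\\ 1/\su_\theta(1),\ \text{with }s_{k+1}=1&\text{(constrained)}.\end{cases}
\]

By Mecke's formula for the jumps of $\cT$, these are the $k$-point densities of the gaps of $\cZ^f_\theta$, jointly with its maximum, and of the gaps of $\cZ^c_\theta$. For $\alpha\le1$ they vanish for $k\ge1$, as they should. There are at most $1/\eta$ cycles longer than $\eta N$. Inclusion--exclusion therefore turns the convergence for every $k$ into convergence in law of the list of these cycles, jointly with the last regeneration time.

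Finally, condition on the regeneration times. By Lemma \ref{string} and the lower bounds in \eqref{pi} and \eqref{K1}, each long cycle contains a block which covers all but $o(N)$ of it, with probability tending to one. The same holds for the final string of the free model and its last block. So the long blocks converge to $\cZ^f_\theta$ or $\cZ^c_\theta$. Proposition \ref{glue} now proves Theorem \ref{main} for real $\theta$.

\subsection{Below the window}

It remains to treat $z/z_c\to1$ and $\theta=-\infty$. Put $\delta=-\log w=|\vartheta|/L$.

\emph{The free case.} By Theorem \ref{ren}(iii), the configurations whose last regeneration time is at most $\eta N$ have weight at least $cq_N/\delta$. By \eqref{conv}, the others have weight at most
\[
CNq_N\max_{\eta N\le n\le N}u(n)+D^0(N)\le C_\eta\,q_NL\Big(\frac\kappa{\vartheta^2}+e^{\vartheta\eta}\Big)+Cq_N=o(q_N/\delta).
\]
By Lemma \ref{string}(b), the last block has length $N-o(N)$ in probability. The limit is $\mea$.

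\emph{The constrained case.} Let $H=K^0*u*u*D$. Then $|H|\sim|K^0||D|\delta^{-2}$. For every $\eta$, all but a vanishing fraction of this mass lies in $[0,\eta N]$. The expected number of cycles of length $j$ is $K(j)H(N-j)/Z$. By \eqref{Zc}, with probability tending to one no cycle has its length in $[\eta N,(1-\eta)N]$. The probability that there is a longer cycle is equivalent to
\[
\frac{\pi(N)\,\delta^{-2}}{u(N)}\sim
\begin{cases}1&\text{if }\alpha>1,\\ \omega'_N/(1+\omega'_N)&\text{if }\alpha\le1,\end{cases}
\qquad\text{where}\quad\omega_N'=\frac{\kappa\,e^{-\vartheta}}{\vartheta^2}.
\]

Let $\alpha\le1$. If $|\vartheta|\le L^{1/3}$, Lemma \ref{coord} gives $\vartheta-\theta_N\to0$, so that $\omega'_N\sim\omega_N$. Otherwise both sequences tend to infinity, because $\log(1/\kappa)=O(\log L)$. In either case $\omega'_N\to\omega$.

By Lemma \ref{string}(a), a cycle of length $N-o(N)$ contains a block of length $N-o(N)$. For $\alpha>1$ the long blocks therefore converge to $\{0,1\}$. For $\alpha\le1$ they converge to the set which equals $\{0,1\}$ with probability $\omega/(1+\omega)$ and $[0,1]$ otherwise. Proposition \ref{glue} completes the proof of Theorem \ref{main}.

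For fixed $a$ and $\beta$, Lemma \ref{coord} gives $\theta=-\infty$ (with $\omega=\infty$ if $\alpha\le1$), $\theta=0$ or $\theta=+\infty$, according to the sign of $\beta-\beta_c^a$. Since $\su_0(s)=s^{\gamma-1}/\Gamma(\gamma)$, Corollary \ref{cor} follows.\qed

\appendix
\section{A renewal theorem for triangular arrays}\label{app}

For $\gamma<1$ let $\Pi(t)=\gamma t^{-1-\gamma}/\Gamma(1-\gamma)$ be the L\'evy density of $\cT$. For $\gamma=1$ let $\Pi=0$. For $\theta\in\mathbb R$, the measure $\int_0^\infty e^{\theta r}\bP(\cT_r\in\cdot)\,dr$ has the continuous positive density
\[
\su_\theta(t)=\sum_{k\ge0}\frac{\theta^k\,t^{(k+1)\gamma-1}}{\Gamma((k+1)\gamma)},\qquad t>0.
\]
Its Laplace transform is $1/(\lambda^\gamma-\theta)$ for large $\lambda$. For $\gamma=1$ we have $\su_\theta(t)=e^{\theta t}$.

\begin{theorem}\label{ren}
Let $M=o(N)$ and $w=w_N\to1$. For each $N$, let $T\ge M$ be an integer-valued variable with law $\pi$. Assume that $\pi(n)\asymp d_n$ for $n\ge M$, and that for every $\eta>0$ one has $\pi(n)/\pi(N)\sim d_n/d_N$ uniformly in $n\ge\eta N$. Put $u=\sum_kw^k\pi^{*k}$, and define $L,\vartheta,\kappa$ by \eqref{param}. The following hold uniformly for $t=n/N$ in compact subsets of $(0,1]$.
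\begin{enumerate}
\item[(i)] We have $N/L\asymp b_M\sum_{j=M}^N1/b_j$, $\ \bP(\tau_k>n)\le2k/(tL)$ and $LN\pi(n)=\Pi(t)+o(1)$. If $\alpha\le1$, then $\log(1/\kappa)=O(\log L)$.
\item[(ii)] If $\vartheta\to\theta\in\mathbb R$, the measures $L^{-1}\sum_ju(j)\delta_{j/N}$ converge vaguely on $[0,\infty)$ to $\su_\theta(s)\,ds$, and $u(n)\sim(L/N)\,\su_\theta(t)$.
\item[(iii)] If $\vartheta\to-\infty$ and $\delta=-\log w$, then $u[0,n]\sim|u|\sim1/\delta$, and
\[
u(n)\sim\frac{\pi(n)}{\delta^2}+\ind_{\alpha\le1}\,\frac LN\,e^{\vartheta t}.
\]
\end{enumerate}
\end{theorem}

For a fixed law with infinite mean and $w=1$, part (ii) is the strong renewal theorem \cite{Eri70,Don97}. The identity in \eqref{master} below is classical; for its use in renewal theory see \cite{Nag12}.

\begin{proof}
Constants may depend on the compact set containing $t$. Put $\mu(n)=\bE[T\wedge n]$ and $\cN_n=\min\{k:\tau_k>n\}$.

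\emph{Step 1: proof of (i).} We have $\bP(T>n)\asymp b_M/b_{n\vee M}$. Hence $\mu(n)\asymp b_M\sum_{j=M}^n1/b_j$ for $n\ge2M$. Also $1\le L\mu(N)/N\le2$, and $L\to\infty$. The bound on $\bP(\tau_k>n)$ is Markov's inequality for the steps truncated at $N$. Along with the rest of (i), we show that
\begin{equation}\label{lap}
L\,\bE[1-e^{-\lambda T/N}]\longrightarrow\lambda^\gamma\qquad(\lambda>0).
\end{equation}

Let $\alpha>1$. Then $\mu(N)\asymp N^2\pi(N)$, and $\mu(\eta N)\le C\eta^c\mu(N)$ for large $N$. A Riemann sum gives
\[
\bE[1-e^{-\lambda T/N}]\sim N\pi(N)\,\frac{\Gamma(1-\gamma)}{\gamma}\,\lambda^\gamma .
\]
This proves \eqref{lap} and $\kappa\to\Pi(1)$.

Let $\alpha\le1$, and put $\chi=L\,\bE[(T\wedge N)^2]/N^2$, so that $\chi\ge1/L$. We claim that
\begin{equation}\label{small}
\kappa\to0,\qquad\chi\le C\kappa^c,\qquad\kappa\ge L^{-C},
\end{equation}
and that some integer $n_1$ with $M\le n_1=o(N)$ satisfies
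\begin{equation}\label{n1}
\mu(n_1)\sim\mu(N),\qquad L\,\bP(T>n_1)\to\infty .
\end{equation}

If $\alpha<1$, then $L\asymp N/M$ and $\chi\le C(M/N)^c$. Moreover $\kappa\asymp Nb_M/(Mb_N)$ lies between two positive powers of $M/N$. We can take $n_1=M\lceil\log(N/M)\rceil$.

If $\alpha=1$, then $\chi\asymp\kappa\asymp(N/b_N)/\sum_{j=M}^N1/b_j$. This tends to $0$ because $j/b_j$ varies slowly. By Potter's bounds,
\[
\sum_{j=n}^N\frac1{b_j}\le C\,\frac N{b_N}\Big(\frac Nn\Big)^{1/4},\qquad\frac{b_N}{b_n}\ge c\Big(\frac Nn\Big)^{3/4}\qquad(n\le N).
\]
Hence $\kappa\ge c(M/N)^{1/4}$ and $L\ge c(N/M)^{1/2}$. For $n_1=\lceil\kappa^2N\rceil$, the same bounds give $\mu(N)-\mu(n_1)\le C\kappa^{1/2}\mu(N)$ and $L\,\bP(T>n_1)\ge c\kappa^{-1/2}$. The claim is proved.

Finally, the inequality $|1-e^{-\lambda x}-\lambda(x\wedge1)|\le C_\lambda(x\wedge1)^2$ gives $L\mu(N)/N=1+O(\chi)$, and then \eqref{lap}.

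\emph{Step 2: a local bound.} The steps are exchangeable, and $j\pi(j)\le C\,\bP(T>j)$. Therefore, for all $n,k\ge1$,
\begin{equation}\label{master}
n\,\bP(\tau_k=n)=k\sum_jj\pi(j)\,\bP(\tau_{k-1}=n-j)\le Ck\,\bP(\cN_n=k).
\end{equation}
Summing the identity against $w^k$ gives
\begin{equation}\label{ident}
n\,u(n)=w\sum_jj\pi(j)\,u^{*2}(n-j).
\end{equation}
By \eqref{lap}, for each $\lambda$ and large $N$ we have $\bP(\cN_N>k)\le\exp(\lambda-k\lambda^\gamma/(2L))$. So each exponential moment of $\cN_N/L$ stays bounded as $N\to\infty$.

\emph{Step 3: concentration for $\alpha\le1$.} For $C\chi\le\eta\le1$ and $k\le(t-\eta)L$,
\begin{equation}\label{conc}
\bP(\cN_n\le k)\le C\eta^{-p}\,\kappa\,k/L,\qquad\bP\big(\cN_n>(t+\eta)L\big)\le C\chi/\eta^2 .
\end{equation}
The second bound is Chebyshev's inequality for the steps truncated at $N$. For the first, note that $k\mu(N)\le n-x$ with $x=\eta N/2$. By \eqref{small}, choose a fixed integer $j$ such that $\chi^j\le C\kappa$, and put $y=x/j$. Bennett's inequality gives
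\[
\bP(\tau_k>n)\le k\,\bP(T>y)+\Big(\frac{e\,k\,\bE[(T\wedge y)^2]}{xy}\Big)^{x/y}
\le C\eta^{-p}\frac{\kappa k}L+\Big(\frac{C\chi k}{\eta^2L}\Big)^j,
\]
which suffices. We fix $\eta_N=\kappa^c$, with $c$ so small that $\eta_N^{-p}\le\kappa^{-1/4}$ in \eqref{conc} and $\chi/\eta_N^2\to0$. Then $\bP(|\cN_n/L-t|>\eta_N)\to0$.

\emph{Step 4: proof of (ii).} By \eqref{lap}, $L^{-1}\sum_ju(j)e^{-\lambda j/N}\to1/(\lambda^\gamma-\theta)$ for large $\lambda$. This gives the vague convergence. By Step 2, for $1\le j\le N$,
\begin{equation}\label{apriori}
u(j)\le CL/j,\qquad u^{*2}(j)\le CL^2/j .
\end{equation}

Let $\alpha>1$. In \eqref{ident}, the terms $j\le\eta N$ contribute at most $C\mu(\eta N)L^2/N\le C\eta^cL$. To the other terms we apply (i) and the vague convergence of $L^{-2}u^{*2}$. Letting $\eta\to0$ gives
\[
\frac{n\,u(n)}L=\int_0^ts\,\Pi(s)\,\su_\theta^{*2}(t-s)\,ds+o(1).
\]
The integral equals $t\,\su_\theta(t)$, since both are continuous and have Laplace transform $\gamma\lambda^{\gamma-1}/(\lambda^\gamma-\theta)^2$.

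Let $\alpha\le1$, and first take $w=1$. Consider the probability $\bar\pi(j)=\bP(T>j)\ind_{0\le j<n_1}/\mu(n_1)$. The renewal equation gives $\bar\pi*u\le1/\mu(n_1)\sim L/N$, while $(\bar\pi*u)[0,N]\sim L$. Hence
\[
\sum_{j\le N}|\bar\pi*u(j)-L/N|=o(L).
\]
For a fixed integer $i$, the law $\pi$ dominates $c_i\bP(T>n_1)$ times the uniform law on $[in_1,2in_1)$. Therefore
\[
\|\bar\pi*\pi^{*k}-\pi^{*k}\|_1\le2/i+2\exp\big(-c_ik\,\bP(T>n_1)\big).
\]
Sum this over $k\le2L$, use \eqref{n1}, and let $i\to\infty$. By Steps 2 and 3, $\sum_{k>2L}\bP(\tau_k\le N)=o(L)$. We obtain $\sum_{j\le N}|u(j)-L/N|=o(L)$.

With \eqref{apriori}, this yields $u^{*2}(n)\sim nL^2/N^2$. Now use \eqref{ident}. The terms $j>\eta N$ contribute at most $C_\eta\kappa L=o(L)$, and $\sum_{j\le\eta N}j\pi(j)\sim N/L$. Letting $\eta\to0$ gives $u(n)\sim L/N$.

By \eqref{master}, Step 3 and the exponential moments, the indices $k$ with $|k/L-t|>\eta_N$ contribute $o(L/N)$ to $u(n)$ whenever $\vartheta$ is bounded. For $w=1$ this shows that
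\begin{equation}\label{central}
\sum_{|k/L-t|\le\eta_N}\bP(\tau_k=n)\sim L/N .
\end{equation}
In this range $w^k\sim e^{\theta t}$, and (ii) follows.

\emph{Step 5: proof of (iii).} The first claim follows from (i), since $\delta L=|\vartheta|\to\infty$.

Put $k_0=L/\sqrt{|\vartheta|}$, so that $1/\delta\ll k_0\ll L$. Put $k_1=\infty$ if $\alpha>1$, and $k_1=tL/2$ if $\alpha\le1$. By (i) and \eqref{conc}, $\bP(\cN_n\le k)\le CkN\pi(N)$ for $k\le k_1$. Apply \eqref{master} on successive ranges of $k$ of length $1/\delta$. For $i\in\{0,1\}$ and $x\ge0$ this gives
\begin{equation}\label{range}
\sum_{x/\delta<k\le k_1}k^iw^k\,\bP(\tau_k=n)\le Ce^{-x/2}\,\pi(N)\,\delta^{-2-i}.
\end{equation}
In particular, the range $k_0<k\le k_1$ is negligible.

For $k\le k_0$, the identity in \eqref{master} gives
\[
n\sum_{k\le k_0}w^k\bP(\tau_k=n)=\sum_jj\pi(j)\sum_{k\le k_0}kw^k\,\bP(\tau_{k-1}=n-j).
\]
By \eqref{range} with $i=1$, applied at $n-j$, the terms $j\le n-\eta N$ contribute at most $C_\eta\mu(N)\pi(N)\delta^{-3}=o(N\pi(N)\delta^{-2})$. In the other terms $j\pi(j)=n\pi(n)(1+O(\eta)+o(1))$. Moreover $\sum_{k\le k_0}kw^k\bP(\tau_{k-1}<\eta N)\sim\delta^{-2}$. So the range $k\le k_0$ contributes $(1+o(1))\pi(n)/\delta^2$ to $u(n)$. This proves (iii) for $\alpha>1$.

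Let $\alpha\le1$. The claimed equivalent is of order $(L/N)(e^{\vartheta t}+\kappa/\vartheta^2)$. Three ranges of $k$ remain.
\begin{itemize}
\item By \eqref{master} and \eqref{conc}, the range $k_1<k<(t-\eta_N)L$ contributes at most $C(L/N)e^{\vartheta t/2}\kappa^{3/4}$. This is negligible, because $e^{\vartheta t}+\kappa/\vartheta^2\ge e^{\vartheta t/3}\kappa^{2/3}|\vartheta|^{-4/3}$.
\item By Step 4 with $w=1$, the range $k>(t+\eta_N)L$ contributes $e^{\vartheta t}\,o(L/N)$.
\item By \eqref{central}, the range $|k/L-t|\le\eta_N$ contributes $(1+o(1))(L/N)e^{\vartheta t+O(\vartheta\eta_N)}$. If $|\vartheta|\le\eta_N^{-1/2}$, this is equivalent to $(L/N)e^{\vartheta t}$. Otherwise $1/\kappa$ is at most a power of $|\vartheta|$. Then both this contribution and $(L/N)e^{\vartheta t}$ are $o((L/N)\kappa/\vartheta^2)$.\qedhere
\end{itemize}
\end{proof}

\end{document}
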